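\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{No robust phases in aerogel at any strength of disorder:\\
exact inequalities for the Ginzburg-Landau model of $^3$He\\
(Beyond the weak-disorder argument of G.E. Volovik)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volovik argued by a second-order estimate that weak random anisotropy cannot
turn $^3$He-A into one of Fomin's robust phases. We remove the restriction to
weak disorder. Under explicit conditions on the $\beta$-parameters, which the
spin-fluctuation model satisfies, three statements hold for every realization of
the disorder. The lowest equal-spin-pairing state is at each point an ABM state
with a polar distortion, so its local anisotropy never falls below that of
$^3$He-A. Above a threshold magnetic field this is the true ground state. In zero
field the mean square local anisotropy of the unrestricted ground state has an
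explicit lower bound independent of the disorder. In the spin-fluctuation model
this bound is positive exactly when the clean A phase lies below the B phase.
\end{abstract}

We take the Ginzburg-Landau (GL) functional used for $^3$He in aerogel in
Refs.~\cite{Fomin,Volovik}, and allow for a magnetic field along $\hat z$. Let
$a_\mu$, $\mu=x,y,z$, be the rows of the order parameter $A_{\mu j}$. Each row
is a complex orbital vector. The free energy is
\begin{equation}
F[A]=\sum_\mu H[a_\mu]+\int\left(f_4(A)+h|a_z|^2\right)d^3r~,
\label{F}
\end{equation}
where $h\ge0$ is the quadratic Zeeman coefficient and
\begin{multline}
H[\psi]=\int\big(-\tau|\psi|^2+\eta_{ij}({\bf r})\psi_i\psi_j^*
+K_1\partial_i\psi_j^*\partial_i\psi_j\\
+K_2|\partial_j\psi_j|^2+K_3\partial_i\psi_j^*\partial_j\psi_i\big)d^3r~.
\label{H}
\end{multline}
The quartic term is $f_4=\sum_s\beta_sI_s$ \cite{VW}. With
$u\cdot v=u_jv_j$ and $n=\sum_\mu|a_\mu|^2$, the invariants are
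\begin{gather}
I_1=\Big|\sum_\mu a_\mu\cdot a_\mu\Big|^2,\qquad I_2=n^2,\qquad
I_3=\sum_{\mu\nu}|a_\mu\cdot a_\nu|^2,\nonumber\\
I_4=\sum_{\mu\nu}|a_\mu\cdot a_\nu^*|^2,\qquad
I_5=\sum_{\mu\nu}(a_\mu\cdot a_\nu^*)^2 .
\label{Invariants}
\end{gather}
The Cauchy-Schwarz inequality gives
\begin{equation}
I_1\le I_2~,\qquad I_1\le 3I_3~,\qquad I_5\le I_4\le I_2~.
\label{Elementary}
\end{equation}
We write $\beta_{13}=\beta_1+\beta_3$, etc. We assume that $f_4$ is positive
definite, that the gradient energy is non-negative, and that $K_1>0$,
$K_2+K_3\ge0$. The sample is finite, and all rows obey the same boundary
condition: periodic, free, $\psi=0$, or zero normal component. The tensor
$\eta_{ij}({\bf r})$ is real, symmetric and bounded, and is otherwise arbitrary.
It may be large, and may have a trace and a nonzero mean. The sign of $\tau$ is
also arbitrary.

The orientational part of the disorder couples to the local anisotropy $Q$,
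the traceless part of ${\rm Re}\,M$, where $M=A^\dagger A$. An order parameter
is called robust if $Q=0$ \cite{Fomin}. Examples are the B phase and Fomin's
equal-spin-pairing (ESP) state, whose rows are proportional to
$(1,i,0)$, $(0,0,1)$ and $0$. Since $I_3={\rm tr}\,MM^*$ and $I_4={\rm tr}\,M^2$,
\begin{equation}
I_3+I_4=2\,{\rm tr}({\rm Re}\,M)^2=\tfrac23n^2+2|Q|^2~,
\label{Qidentity}
\end{equation}
where $|Q|^2=Q_{ij}Q_{ij}$. For $A_{\mu j}=d_\mu\psi_j$, with a real unit vector
$d$, this gives
\begin{equation}
|Q|^2=\tfrac16n^2+\tfrac12|\psi\cdot\psi|^2~.
\label{RankOne}
\end{equation}
Such states run from the ABM state of $^3$He-A, where $\psi\cdot\psi=0$, to the
polar state, where $|\psi\cdot\psi|=n$.

Volovik \cite{Volovik} considered a small Larkin-Ovchinnikov parameter,
$\alpha\propto\eta^2/\tau^{1/2}\ll1$. He estimated that, apart from a shift of
$T_c$, the disorder changes the condensation energy by a fraction $\alpha$. This
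is too little to make a robust phase competitive, and only the Larkin-Imry-Ma
loss of orientational order \cite{LIM} remains. Mineev and Zhitomirsky \cite{MZ}
reached the same conclusion, and so did Aoyama and Ikeda \cite{AI} from
approximate free energies of the competing states. But $\alpha$ grows on
approaching $T_c$. Moreover, Fomin later pointed out that his ESP state lies only
$1/19$ above the ABM state at weak coupling, and argued that modest fluctuations
could reverse their order \cite{Fomin07}. The rigorous Imry-Ma theorems
\cite{AW,DHP} do not settle this question. They control the spatial mean of the
quantity coupled to the disorder, here $Q$, and that mean vanishes in both
scenarios.

We avoid any expansion in $\eta$ by using the fact that $H$ is the same for all
three rows. From a given $A({\bf r})$ we build a family of trial states
$\hat x_\mu\psi_j({\bf r})$, where $\psi$ is a linear combination of the rows
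with constant coefficients. We choose the family so that the average of $H[\psi]$
equals $\sum_\mu H[a_\mu]$. The disorder and the gradient energy then cancel
exactly from the comparison. The energy of a trial state is
\begin{equation}
E[\psi]=H[\psi]+\int f(\psi)\,d^3r~,\qquad
f(\psi)=\beta_{245}|\psi|^4+\beta_{13}|\psi\cdot\psi|^2~,
\label{E}
\end{equation}
and we denote its infimum by $E_0$. Every ground state has $F[A]\le E_0$.

Let us begin with the ESP states, among which the A-like phase in aerogel is
sought. Put
\begin{equation}
a_x=\frac{u+v}{\sqrt2}~,\qquad a_y=\frac{i(u-v)}{\sqrt2}~,\qquad a_z=w~,
\label{uvw}
\end{equation}
so that $u$ and $v$ describe the two condensates with parallel spins. The
transformation is unitary, hence $\sum_\mu H[a_\mu]=H[u]+H[v]+H[w]$. An ESP state
has $w=0$. Since $F$ is even in $w$, a minimum within this class solves the full
GL equations, and Fomin's expansion around an ESP state never leaves the class.
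For $w=0$, Eq.~(\ref{Invariants}) gives
\begin{multline}
f_4=\beta_{24}(|u|^4+|v|^4)+\beta_3(|u\cdot u|^2+|v\cdot v|^2)
+2\beta_{25}|u|^2|v|^2\\
+2(2\beta_1+\beta_3)|u\cdot v|^2+2\beta_{45}|u\cdot v^*|^2~.
\label{f4ESP}
\end{multline}
We take the two trial states $\psi=\sqrt2u$ and $\psi=\sqrt2v$, and introduce the
Hermitian matrix $D=uu^\dagger-vv^\dagger$. It satisfies
\[
{\rm tr}\,D^2=|u|^4+|v|^4-2|u\cdot v^*|^2,\qquad
{\rm tr}\,DD^*=|u\cdot u|^2+|v\cdot v|^2-2|u\cdot v|^2 .
\]
Subtracting $\frac12f(\sqrt2u)+\frac12f(\sqrt2v)$ from Eq.~(\ref{f4ESP}), we
obtain the identity
\begin{gather}
F[A]=\tfrac12E[\sqrt2u]+\tfrac12E[\sqrt2v]+\int G\,d^3r~,\label{Split}\\
G=-\beta_{25}({\rm tr}\,D)^2-(2\beta_1+\beta_3)\,{\rm tr}\,DD^*
-\beta_{45}\,{\rm tr}\,D^2~.\nonumber
\end{gather}
Write $D=\frac s3\mathbf 1+iL+S$, with $L$ real antisymmetric and $S$ real,
symmetric and traceless. Then ${\rm tr}\,D^2=s^2/3+|S|^2+|L|^2$ and
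${\rm tr}\,DD^*=s^2/3+|S|^2-|L|^2$, so that
\begin{gather}
G=\kappa_0s^2+\kappa_1|L|^2+\kappa_2|S|^2~,\label{G}\\
\kappa_0=-\beta_{25}-\tfrac13(2\beta_1+\beta_{345})~,\quad
\kappa_1=2\beta_1+\beta_3-\beta_{45}~,\quad
\kappa_2=-2\beta_1-\beta_{345}~.\nonumber
\end{gather}

All three $\kappa$ vanish at weak coupling, where the two condensates are known
to be independent \cite{AM}. Their attraction at strong coupling has been studied
for particular vortex configurations \cite{KTM,NI}. The use of positivity to
replace the pair $(u,v)$ by $(u,u)$ or $(v,v)$ is a classical analogue of Lieb's
reflection positivity in spin space \cite{Lieb}. A related factorization was
proved for spin-1 Bose condensates in a scalar potential \cite{LinChern}, by
redistributing densities among the components. That method does not carry over to
a matrix potential acting on an orbital vector.

Suppose that all $\kappa$ are positive. Let $Q_u$ and $Q_v$ be the traceless
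parts of ${\rm Re}\,uu^\dagger$ and ${\rm Re}\,vv^\dagger$. Then $Q=Q_u+Q_v$ and
$S=Q_u-Q_v$, and Eq.~(\ref{RankOne}) gives
\begin{equation}
|Q|^2+|S|^2=2|Q_u|^2+2|Q_v|^2\ge\tfrac13(|u|^4+|v|^4)\ge\tfrac16n^2~.
\label{QS}
\end{equation}
Therefore every ESP configuration obeys
\begin{equation}
F[A]-E_0\ \ge\ \int G\,d^3r\ \ge\
\kappa_2\int\left(\tfrac16n^2-|Q|^2\right)_+d^3r~,
\label{Gap}
\end{equation}
where $x_+=\max(x,0)$. A nearly robust region thus costs an energy of order
$\kappa_2n^2$ per unit volume, however much it gains from the disorder.

The trial states are themselves ESP states, so the lowest ESP energy is $E_0$. A
lowest state must have $G=0$, and both of its trial states must have energy $E_0$.
By elliptic regularity it is continuous inside the sample, so
$uu^\dagger=vv^\dagger$ at every interior point. Hence
$v=e^{2i\theta}u$ with real $\theta({\bf r})$, and
\begin{equation}
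A_{\mu j}=d_\mu\psi_j~,\qquad d=(\cos\theta,\sin\theta,0)~,\qquad
\psi=\sqrt2e^{i\theta}u~.
\label{Form}
\end{equation}
If the sample is simply connected and $A$ has no zeros inside it, then $\theta$
can be chosen continuous and single-valued, and $\psi=d_\mu a_\mu$ is an
admissible field. Since $d_\mu\partial_id_\mu=0$,
\begin{equation}
F[A]=E[\psi]+\int\left(K_1|\psi|^2|\nabla\theta|^2
+(K_2+K_3)|\psi\cdot\nabla\theta|^2\right)d^3r~.
\end{equation}
As $F[A]=E_0\le E[\psi]$, the angle $\theta$ must be constant. We have proved the
following.

\medskip
\noindent{\bf (I)} {\it Let $\kappa_0,\kappa_1,\kappa_2>0$. For every
$\eta_{ij}({\bf r})$, each lowest ESP state has the form (\ref{Form}), and so has
$|Q|^2\ge n^2/6$ at every point. The state $\sqrt2\hat x_\mu u_j$, with uniform
$d$, has the same energy and the same tensor $M({\bf r})$. In a simply connected
sample, a lowest ESP state without interior zeros itself has uniform $d$.}
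\medskip

The only deformation of the ABM state that the disorder can produce is therefore
a polar one, and by Eq.~(\ref{RankOne}) it leads away from the robust states.
This does not require the A phase to lie below the B phase, so it also applies
to a supercooled A-like phase. Half-quantum vortices with a core filled by one
spin component have $D\ne0$, and are absent from the lowest state. Nor can a
state with disordered $d$, such as the spin glass of Ref.~\cite{Dmitriev}, lie
below the best state with uniform $d$.

Fomin imposes robustness on the average $\bar A$ in $A=\bar A+\delta A$. If $d$
is uniform, every spatial average of $A$ has the form $d_\mu\bar\psi_j$, which is
not robust unless it vanishes. In general we can bound $\delta A$ from below.
Regard $A$ as a real $6\times3$ matrix with singular values $\sigma_i$, whose
mean is $\bar\sigma$. The $\sigma_i^2$ are the eigenvalues of ${\rm Re}\,M$. A
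robust $\bar A$ is an isometry times a number $\lambda\ge0$, so that
\begin{equation}
|\delta A|^2\ge n-2\lambda\sum_i\sigma_i+3\lambda^2
\ge\sum_i(\sigma_i-\bar\sigma)^2\ge\frac{|Q|^2}{2n}~.
\label{Distance}
\end{equation}
The last step uses $|Q|^2=\frac13\sum_{i<j}(\sigma_i^2-\sigma_j^2)^2$ and
$(\sigma_i+\sigma_j)^2\le2n$. For the state (\ref{Form}) one singular value is
zero, and the middle expression $\sum_i(\sigma_i-\bar\sigma)^2$ is at least $n/3$.
Thus $|\delta A|\ge|A|/\sqrt3$ at every point. Under the conditions of (I), the
transition to a robust ESP state with small fluctuations, proposed in
Ref.~\cite{Fomin07}, cannot occur in equilibrium.

Let us now allow $w\ne0$. We use the trial states $\psi=\sqrt2u+e^{i\chi}w$ and
$\psi=\sqrt2v+e^{i\chi}w$, with equal weights and a uniformly distributed constant
phase $\chi$. The average of $H[\psi]$ is $H[u]+H[v]+H[w]$, and there is no Zeeman
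energy. Set
\[
n_\perp=|u|^2+|v|^2,\quad X=|u\cdot w^*|^2+|v\cdot w^*|^2,\quad
Y=|u\cdot w|^2+|v\cdot w|^2 .
\]
The average of $f(\psi)$ is
\[
\langle f\rangle=\tfrac12f(\sqrt2u)+\tfrac12f(\sqrt2v)+f(w)
+2\beta_{245}(n_\perp|w|^2+X)+4\beta_{13}Y~,
\]
while Eq.~(\ref{Invariants}) gives
\begin{multline*}
f_4=f_4|_{w=0}+f(w)+2\beta_2n_\perp|w|^2+2\beta_3Y+2\beta_4X\\
+4\beta_1{\rm Re}\,[(u\cdot v)(w\cdot w)^*]
+4\beta_5{\rm Re}\,[(u\cdot w^*)(v\cdot w^*)]~.
\end{multline*}
Hence $f_4-\langle f\rangle=G-R$, where
\begin{multline}
R=2\beta_{45}n_\perp|w|^2+2\beta_{25}X+2(2\beta_1+\beta_3)Y\\
-4\beta_1{\rm Re}\,[(u\cdot v)(w\cdot w)^*]
-4\beta_5{\rm Re}\,[(u\cdot w^*)(v\cdot w^*)]~.
\end{multline}
Assume the signs
\begin{equation}
\beta_1\le0~,\qquad\beta_2\ge0~,\qquad\beta_5\le0~,\qquad2\beta_1+\beta_3\le0~.
\label{Signs}
\end{equation}
We have $2|u\cdot v|\le n_\perp$ and
$2|u\cdot w^*||v\cdot w^*|\le X\le n_\perp|w|^2$. It follows that
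\[
R\le2(\beta_{45}-\beta_1)n_\perp|w|^2+2\beta_2X\le\Lambda n_\perp|w|^2~,\qquad
\Lambda=2(\beta_{245}-\beta_1)~.
\]
So every configuration obeys
\begin{equation}
F[A]-E_0\ge\int\left[G+(h-\Lambda n_\perp)|w|^2\right]d^3r~.
\label{FieldGap}
\end{equation}
For a ground state the left side is not positive. If $h>\Lambda\sup n$, this
forces $w=0$.

For the isotropic gradient energy $K_2=K_3=0$, used in Ref.~\cite{Fomin07}, the
amplitude can be bounded in advance. Let $\beta_m=\min f_4/n^2$, let $\eta_m$ be
the supremum of the operator norm of $\eta({\bf r})$, and put
$n_0=(\tau+\eta_m)_+/2\beta_m$. Wherever $n>n_0$, multiply $A$ by $(n_0/n)^{1/2}$.
This is the projection onto a ball, so it does not raise the gradient energy.
Along a ray the remaining energy density is $pn+p'n^2$, with
$p\ge-\tau-\eta_m$ and $p'\ge\beta_m$, and it increases strictly for $n>n_0$.
Hence a ground state has $n\le n_0$.

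\medskip
\noindent{\bf (II)} {\it Let $\kappa_0,\kappa_1,\kappa_2>0$ and let
(\ref{Signs}) hold. Any ground state of (\ref{F}) with $h>\Lambda\sup n$ is an ESP
state and has the properties stated in (I). For $K_2=K_3=0$ this applies to all
ground states as soon as $h>(\beta_{245}-\beta_1)(\tau+\eta_m)_+/\beta_m$.}
\medskip

We turn to $h=0$ with no restriction on $A$, which is the setting of
Ref.~\cite{Volovik}. There is now no preferred spin axis, so we average over all
axes, in the spirit of randomized rounding in optimization \cite{GW}. Take
$\psi=\sqrt3\,c_\mu a_\mu$, where the constant vector $c$ is $(1,i,0)/\sqrt2$
turned by a uniformly distributed rotation. Since $c\cdot c=0$, the product
$c_\mu c_\nu$ is a unit vector in the irreducible five-dimensional space of
symmetric traceless tensors. Schur's lemma gives
$\langle c_\mu c_\nu^*\rangle=\delta_{\mu\nu}/3$ and
\[
\langle c_\mu c_\nu c_\rho^*c_\sigma^*\rangle=
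\tfrac1{10}(\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho})
-\tfrac1{15}\delta_{\mu\nu}\delta_{\rho\sigma}~.
\]
Therefore $\langle H[\psi]\rangle=\sum_\mu H[a_\mu]$, and
\begin{equation}
\langle f\rangle=\beta_{245}\left(\tfrac9{10}I_2+\tfrac9{10}I_4-\tfrac35I_5\right)
+\beta_{13}\left(\tfrac95I_3-\tfrac35I_1\right).
\end{equation}
With the help of Eq.~(\ref{Qidentity}) we obtain
\begin{equation}
f_4-\langle f\rangle=b_0n^2+b_1I_1+b_3I_3+b_5(I_4-I_5)-2b|Q|^2~,
\label{Difference}
\end{equation}
where
\begin{gather*}
b=\tfrac3{10}\beta_{245}-\beta_{45}~,\qquad
b_0=-\tfrac1{10}\beta_{245}-\tfrac13\beta_{45}~,\qquad
b_1=\beta_1+\tfrac35\beta_{13}~,\\
b_3=\beta_3-\tfrac95\beta_{13}+b~,\qquad
b_5=-\beta_5-\tfrac35\beta_{245}~.
\end{gather*}
These coefficients satisfy $b_0+b_1+b_3/3=\beta_B-\beta_A$, where
$\beta_A=\beta_{245}$ and $\beta_B=\beta_{12}+\beta_{345}/3$ are the quartic
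coefficients of the A and B phases. If $b_3,b_5\ge0$, the inequalities
(\ref{Elementary}) bound the first four terms in Eq.~(\ref{Difference}) from below
by $b_0n^2+(b_1+b_3/3)I_1$. Since $0\le I_1\le n^2$, this is at least
$\gamma n^2$, where
\[
\gamma=\min(b_0,\ \beta_B-\beta_A)~.
\]
So every configuration obeys
\begin{equation}
F[A]-E_0\ge\int\left(\gamma n^2-2b|Q|^2\right)d^3r~.
\label{ZeroGap}
\end{equation}
For a ground state the left side is again not positive. Note also that $b_0>0$
implies $b>0$.

\medskip
\noindent{\bf (III)} {\it Let $h=0$, $b_3\ge0$, $b_5\ge0$ and $\gamma>0$. For
every $\eta_{ij}({\bf r})$, each ground state of (\ref{F}) satisfies}
\begin{equation}
\int|Q|^2d^3r\ge q_0\int n^2d^3r~,\qquad q_0=\frac{\gamma}{2b}~.
\label{q0}
\end{equation}

By Eq.~(\ref{Distance}), its deviation from any robust field $\bar A({\bf r})$,
uniform or not, then obeys $\int n|\delta A|^2d^3r\ge\frac12q_0\int n^2d^3r$. The
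constant does not depend on the disorder, on $\tau$, or on the size of the sample.

Let us check the conditions for $^3$He, measuring the $\beta_s$ in units of the
weak-coupling $|\beta_1|$. In the spin-fluctuation model \cite{BSA,VW},
\[
(\beta_1,\dots,\beta_5)=(-1,2,2,2,-2)+\delta\,(-0.1,\,0.2,\,-0.05,\,-0.55,\,-0.7)~,
\]
and we take $0<\delta\le1$. The inequalities (\ref{Elementary}) give
$f_4\ge(\beta_{245}+\beta_1+\beta_3/3)n^2\ge n^2/2$. The signs (\ref{Signs})
hold, and
\begin{equation}
\kappa_0=\kappa_1=\delta~,\qquad\kappa_2=\tfrac32\delta~.
\end{equation}
So (I) and (II) hold for all these $\delta$. Further, $b_3=0.8+1.155\delta$,
$b_5=0.8+1.33\delta$, and
\begin{equation}
q_0=\frac{\min(2.15\delta-1,\ 1.565\delta-0.6)}{3.6+5.61\delta}~.
\end{equation}
This is positive exactly for $\delta>20/43$, which is the condition
$\beta_A<\beta_B$. The range cannot be enlarged, because at smaller $\delta$ the
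clean system is in the B phase, which is robust. At $\delta=1$ we get
$q_0\approx0.105$, against $1/6$ for the pure ABM state.

Experiments in the bulk liquid determine $\beta_{12}$, $\beta_{345}$,
$\beta_{245}$ and $\beta_5$, and leave $\beta_1$ open. In these variables
\begin{gather*}
\beta_{13}=\beta_{12}+\beta_{345}-\beta_{245}~,\qquad
\beta_{45}=\beta_{245}-\beta_{12}+\beta_1~,\\
\kappa_0=-\beta_{12}-\beta_5+\tfrac13(\beta_1-\beta_{345})~,\qquad
\kappa_1=2\beta_{13}-\beta_{345}~.
\end{gather*}
Take Table~1 of Ref.~\cite{Choi} and any $\beta_1$ between $-1.3$ and $-0.8$. The
conditions of (I) and (II) then hold at all listed pressures from 12 to 33 bar.
Those of (III) hold from 24 to 33 bar, i.e. at all listed pressures where
$\beta_A<\beta_B$. For example, at 33 bar the four measured numbers are $0.90$,
$0.90$, $1.14$ and $-2.03$. With $\beta_1=-1$ they give
$(\kappa_0,\kappa_1,\kappa_2)\approx(0.50,0.42,1.10)$ and $q_0\approx0.027$.

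These bounds are stable against small spin-dependent terms, such as the dipole
energy or the $A_1$-$A_2$ splitting. Let such a term be bounded in modulus by
$\epsilon\int n\,d^3r$. Each of our trial families preserves $n$ on average. So
for a minimum of the perturbed functional, within the relevant class, the right
sides of Eqs.~(\ref{Gap}), (\ref{FieldGap}) and (\ref{ZeroGap}) are at most
$2\epsilon\int n\,d^3r$.

Thermal fluctuations of an ESP state can be controlled by Gaussian domination
\cite{FSS,KK}. Let the $\kappa$ be positive, and put the model on a lattice with
cell volume $V_c$. By Eqs.~(\ref{Split}) and (\ref{G}), the Gibbs weight is
$dm(u)\,dm(v)\,e^{-|y(u)-y(v)|^2}$. Here $m$ is a finite positive measure, and the
real vector $y(u)$ lists the nine components of $uu^\dagger$ at each site,
multiplied by the appropriate $(\kappa V_c/T)^{1/2}$. For a real vector $t$,
\[
Z(t)=\int dm(u)\,dm(v)\,e^{-|y(u)-y(v)-t|^2}
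=\int dP(k)\,e^{-ik\cdot t}\Big|\int dm(u)\,e^{ik\cdot y(u)}\Big|^2 ,
\]
where $P$ is a Gaussian probability measure. Hence $Z(t)\le Z(0)$. Expanding to
second order in $t$ shows that each component of $y(u)-y(v)$ has a thermal mean
square of at most $1/2$. Since $S$ has five components, Eq.~(\ref{QS}) gives
\begin{equation}
\left\langle\left(\tfrac16n^2-|Q|^2\right)_+\right\rangle_T
\le\frac{5T}{2\kappa_2V_c}
\end{equation}
at each site and for any disorder. If the cell size is the coherence length and
$\delta\sim1$, the right side is smaller than the clean value of $n^2$ by a factor
of the order of the Ginzburg parameter.

In conclusion, for the $\beta$-parameters considered here the absence of robust
phases does not depend on the disorder being weak. For ESP states, and for the
true ground state above a threshold field, the local order parameter is exactly
an ABM state with a polar distortion. For the unrestricted problem in zero field
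we have proved only the mean-square bound (\ref{q0}); whether the pointwise
statement also holds there remains open. Our conditions on the $\beta_s$ are
sufficient ones, and they do not follow merely from the stability of the clean A
phase. The results concern energies and equilibrium states of the GL model. They
do not exclude metastable states, do not determine the Imry-Ma length, and do not
cover the Fermi-liquid corrections to the gradient energy, which can stabilize
half-quantum vortices \cite{NI}.

\end{document}
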